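\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}

\title{Real Tangency Problems on Complete Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By degenerating to Borel-stable linear systems, we construct, in every dimension, real flats whose tangent quadrics are all real. The construction applies in $\PP^{n-1}$ whenever, for each $r\geq 1$, at most $\binom{n-r}{2}$ of the flats have dimension at least $r$. The flats may be replaced by smooth quadric subvarieties, and the real numbers by a $p$-adic field.
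\end{abstract}

\section{Introduction}

Let $n\geq 3$. The quadrics in $\PP^{n-1}$ form a projective space $\PP^N$, where $N=\binom{n+1}{2}-1$. A quadric $Q$ is \emph{tangent} to the flat $\PP(L)$ if $Q|_L$ is degenerate. When $\dim L=k$, this is an equation of degree $k$; for $k=1$ it says that $Q$ passes through a point. Schubert's problem \cite{Sch} asks for the smooth solutions of
\begin{equation}\label{eq:system}
\det(Q|_{L_1})=\cdots=\det(Q|_{L_N})=0,\qquad \dim L_j=k_j\in\{1,\dots,n-1\}.
\end{equation}
There are two natural questions about this system.

1. How many complex solutions are there for general $L_j$? The answer, called a \emph{characteristic number}, is an intersection number on the variety of complete quadrics \cite{DP}. The Borel orbit closures generate the Chow groups of this variety. Can and Joyce \cite{CJ} describe the maximal chains in their weak order and deduce formulas for restrictions of their classes.

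2. How many of the solutions can be real? This question is due to Fulton \cite[p.~55]{F84}. A problem is \emph{fully real} if it has a real instance with the generic number of solutions, all of them real.

Ronga, Tognoli and Vust \cite{RTV} settle the second question for plane conics. For quadric surfaces, Brysiewicz, Fevola and Sturmfels \cite{BFS} certify by computer that $46$ of the $55$ problems \eqref{eq:system} are fully real. They conjecture that all $666841088$ quadrics tangent to nine given quadrics can be real. Related problems known to be fully real include Schubert problems on Grassmannians \cite{S99,V}, flats tangent to quadrics \cite{ST}, conics meeting flats \cite{BP}, and plane curves through points and tangent to two lines \cite{Ber}.

The purpose of this paper is to treat \eqref{eq:system} for all $n$, with flats of all dimensions. Throughout, $K$ is a field of characteristic $\neq 2$ that is complete for a nontrivial absolute value, such as $\R$ or $\mathbb Q_p$. Our hypothesis on the dimensions is
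\begin{equation}\label{eq:hyp}
\#\{j: k_j>r\}\leq \binom{n-r}{2}\qquad\text{for } 1\leq r\leq n-2.
\end{equation}

\begin{Theorem}\label{T:main}
If \eqref{eq:hyp} holds, then there are subspaces $L_j\subset K^n$ of dimensions $k_j$ for which \eqref{eq:system} has exactly $k_1\cdots k_N$ solutions in $\PP^N(\overline K)$. Every solution is simple, is a smooth quadric, and is defined over $K$. In particular, the problem is fully real.
\end{Theorem}

\begin{Example}
There are ten real points, four lines, three planes, two $3$-flats and one hyperplane in $\PP^5$ such that all $34560$ quadrics tangent to them are real.
\end{Example}

The characteristic number equals the B\'ezout number $k_1\cdots k_N$ exactly when
\begin{equation}\label{eq:bez}
\#\{j: k_j>r\}< \binom{n-r+1}{2}\qquad\text{for } 1\leq r\leq n-2;
\end{equation}
see Proposition \ref{P:bez}. We call this the \emph{B\'ezout range}. The bounds in \eqref{eq:hyp} and \eqref{eq:bez} have order $n^2$ for fixed $r$, and they differ by less than $n$. If the $k_j$ are chosen at random between $1$ and $n/5$, then \eqref{eq:hyp} holds with probability tending to one (Corollary \ref{C:random}). For points and lines we reach the whole B\'ezout range.

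\begin{Theorem}\label{T:lines}
The conclusion of Theorem \ref{T:main} holds if all $k_j\leq 2$ and at least $n$ of the $k_j$ are equal to $1$.
\end{Theorem}

The subspaces in Theorem \ref{T:main} come from a single configuration of flags, which works for all admissible dimensions at once. This gives an analogue, in every dimension, of the theorem on $3264$ real conics.

\begin{Theorem}\label{T:steiner}
If \eqref{eq:hyp} holds, then there are smooth quadrics $C_j$ over $K$, lying in flats $\PP^{k_j}\subseteq\PP^{n-1}$, such that exactly $\prod_j k_j(k_j+1)$ quadrics are tangent to all the $C_j$. All of them are smooth and defined over $K$.
\end{Theorem}

These results do not answer Fulton's question for all of Schubert's problems, and they do not prove the conjecture of \cite{BFS}. Those questions include problems outside the B\'ezout range, which we do not reach.

We now outline the argument. As in Sottile's method \cite{S99,S00}, we degenerate one condition at a time to a union of Borel orbit closures. The limit divisors here can have double components, and a double point may deform to a pair of conjugate points. We avoid this by using only linear systems cut out along the antidiagonals of a symmetric matrix. Monomials on one antidiagonal have no variable in common, so they can be diagonalized simultaneously. For a suitable family of flags, each double point then splits into two points with different orders of magnitude, and no square root is needed. Separating roots in this way is the principle behind patchworking \cite{St}. Vakil \cite{V} uses degenerations to obtain rational solutions over fields other than $\R$.

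Section \ref{S:prelim} collects preliminaries. Section \ref{S:lines} treats points and lines, where the splitting is visible in explicit formulas. Section \ref{S:flats} proves Theorem \ref{T:main}, and Section \ref{S:geom} derives its consequences.

\section{Notation and Preliminaries}\label{S:prelim}

\subsection{Solutions and flags}

We write a quadratic form as $Q=\sum_{a\leq b}q_{ab}x_ax_b$. A \emph{flag} is given by a matrix $F\in\GL_n(K)$; its $k$-th member is the span of the first $k$ columns. Let $\tau_k(Q,F)$ be the Gram determinant of $Q$ on these $k$ columns, and put $\tau_0=1$.

A common zero of $d$ forms on $\PP^d$ is \emph{simple} if the Jacobian has rank $d$ there. The analytic implicit function theorem holds over $K$. Hence a simple $K$-rational zero persists under small perturbations of the equations. Nonempty open subsets of $K^m$ are Zariski dense, so we may always perturb a collection of flags to make it general.

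We use the following form of B\'ezout's theorem. The number of irreducible components of an intersection of hypersurfaces in $\PP^d$ is at most the product of their degrees \cite[Example 12.3.1]{F98}. Therefore, if $d$ forms on $\PP^d$ of degrees $k_1,\dots,k_d$ have $k_1\cdots k_d$ distinct isolated zeros, then they have no other zeros, and all these zeros are simple.

\begin{Lemma}\label{L:general}
Let $Z\subseteq\PP^N$ be a locally closed set of forms of rank at least $\max(k_1,\dots,k_m)$, with $\dim Z<m$. For general flags $F_1,\dots,F_m$, no $Q\in Z$ satisfies $\tau_{k_j}(Q,F_j)=0$ for all $j$.
\end{Lemma}

\begin{proof}
A form of rank at least $k$ is nondegenerate on some $k$-dimensional subspace. So for each $Q\in Z$, each $\tau_{k_j}(Q,\cdot)$ is a nonzero polynomial on $\GL_n$. The incidence variety in $Z\times\GL_n^m$ thus has dimension at most $\dim Z+m(n^2-1)<mn^2$, and it does not dominate $\GL_n^m$.
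\end{proof}

\subsection{Complete Quadrics}

The variety of complete quadrics is the closure of the set of tuples $([Q],[\wedge^2Q],\dots,[\wedge^{n-1}Q])$ with $Q$ smooth. If $H_k$ is the hyperplane class of the $k$-th factor, the characteristic number is $H_{k_1}\cdots H_{k_N}$. Over $\mathbb C$ it is the number of smooth solutions of a general system \eqref{eq:system}, and these solutions are simple by Kleiman's theorem \cite{Kl}. The following standard observation tells us when the count can be made in $\PP^N$.

\begin{Proposition}\label{P:bez}
If \eqref{eq:bez} holds, then a general system \eqref{eq:system} has no singular quadric among its solutions. The characteristic number equals $k_1\cdots k_N$ if and only if \eqref{eq:bez} holds.
\end{Proposition}

\begin{proof}
The forms of rank $r$ make up a variety of dimension $N-\binom{n-r+1}{2}$, on which the equations with $k_j>r$ vanish identically. Inequality \eqref{eq:bez}, which is automatic for $r=n-1$, says that the number of remaining equations exceeds this dimension. Lemma \ref{L:general} gives the first assertion. The characteristic number is then $k_1\cdots k_N$ by B\'ezout's theorem.

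If \eqref{eq:bez} fails for some $r$, then the remaining equations have a zero on the projective variety of forms of rank at most $r$. This zero lies on a component other than the smooth solutions. So there are fewer than $k_1\cdots k_N$ smooth solutions.
\end{proof}

Condition \eqref{eq:hyp} implies \eqref{eq:bez}, and so does the hypothesis of Theorem \ref{T:lines}. To prove Theorems \ref{T:main} and \ref{T:lines}, it is therefore enough to exhibit $k_1\cdots k_N$ simple $K$-rational solutions. B\'ezout's theorem shows that there are no others, and a small perturbation makes all of them smooth.

\section{Points and Lines}\label{S:lines}

Let $e_1,\dots,e_n$ be the standard basis of $K^n$. We take these as $n$ of the given points, so that $q_{aa}=0$ for all $a$. We look for solutions in the chart $q_{12}=1$. There remain $N-n$ unknowns $q_{ab}$, with $a<b$ and $b\geq 3$.

\begin{Lemma}\label{L:plane}
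Fix $b\geq 3$ and $m\in\{0,1,2\}$. The plane $\PP\langle e_1,e_2,e_b\rangle$ contains $m$ lines and $2-m$ points whose equations have $2^m$ simple solutions $(q_{1b},q_{2b})\in K^2$.
\end{Lemma}

\begin{proof}
On this plane $Q=x_1x_2+\alpha x_1x_b+\beta x_2x_b$, where $\alpha=q_{1b}$ and $\beta=q_{2b}$. Computing the adjugate shows that $Q$ is tangent to the line $u^2x_1+v^2x_2+x_b=0$ if and only if
\begin{equation}\label{eq:parabola}
(u^2\beta-v^2\alpha)^2-2(u^2\beta+v^2\alpha)+1=0.
\end{equation}
For $u=v=1$ this is the smooth parabola $(\alpha,\beta)=(s^2,(1-s)^2)$. On this parabola, the left side of \eqref{eq:parabola} for a second line is $\prod(1\pm vs\pm u(1-s))$. For general $u,v\in K$ it has four distinct roots in $K$, which settles $m=2$.

The point $(1,1,-1)$ gives the equation $\alpha+\beta=1$. This line meets the parabola at $s=0$ and $s=1$, which settles $m=1$. For $m=0$, use the points $(1,1,-1)$ and $(1,0,1)$.
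\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lines}]
Apply Lemma \ref{L:plane} for each $b\geq 3$. This determines all the $q_{1b}$ and $q_{2b}$, up to finitely many $K$-rational possibilities.

For each pair $3\leq a<b$ we impose one more condition, either a point or a line. The point is $e_a+e_b$, which gives $q_{ab}=0$. The line is spanned by $e_a+e_b$ and $e_1+e_2+\eps e_a$, which gives
\[
(\delta+\eps q_{ab})^2=4\gamma q_{ab},\qquad
\gamma=1+\eps(q_{1a}+q_{2a}),\quad \delta=q_{1a}+q_{2a}+q_{1b}+q_{2b}.
\]
With $w=\eps^2q_{ab}$ this becomes $(\eps\delta+w)^2=4\gamma w$. At $\eps=0$ its roots are $0$ and $4$. Hence, for small $\eps\neq 0$, it has two simple roots in $K$ for each of the finitely many values of the earlier unknowns.

The Jacobian of the whole system is block triangular, so all the solutions obtained are simple. Each line doubles their number, and we may use any number of lines from $0$ to $N-n$.
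\end{proof}

\section{Flats of Arbitrary Dimension}\label{S:flats}

For $2\leq t\leq 2n$, let
\[
A_t=\{(a,b): 1\leq a\leq b\leq n,\ a+b=t\}
\]
be the $t$-th antidiagonal. List all pairs as $p_0,p_1,\dots,p_N$, by decreasing $t$ and, within $A_t$, by increasing $b-a$. Thus $p_0=(n,n)$ and $p_N=(1,1)$. For $d\geq 1$ and $p_d=(a,b)$, put
\[
\kappa_d=\max(1,b-a).
\]
For each $r\geq 1$, exactly $\binom{n-r}{2}$ of the numbers $\kappa_1,\dots,\kappa_N$ exceed $r$. Their product is $1!\,2!\cdots(n-1)!$.

\begin{center}
\begin{tabular}{c|l|c}
$n$ & the numbers $\kappa_d$, sorted & product\\ \hline
4 & $3,\ 2,2$, and six $1$'s & 12\\
5 & $4,\ 3,3,\ 2,2,2$, and eight $1$'s & 288\\
6 & $5,\ 4,4,\ 3,3,3,\ 2,2,2,2$, and ten $1$'s & 34560
\end{tabular}
\end{center}

Sorting both sequences shows that \eqref{eq:hyp} holds if and only if the $k_j$ can be reordered so that $k_j\leq\kappa_j$ for all $j$. Theorem \ref{T:main} therefore follows from the next statement.

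\begin{Theorem}\label{T:flags}
There are flags $F_1,\dots,F_N$ over $K$ such that, for every choice of integers $1\leq k_j\leq\kappa_j$, the equations $\tau_{k_j}(Q,F_j)=0$ have exactly $k_1\cdots k_N$ solutions. These are simple, smooth and defined over $K$.
\end{Theorem}

\begin{Definition}
For a nonempty subset $S\subseteq A_t$, let $\Lambda_S\subseteq\PP^N$ be the linear space defined by
\[
q_{ab}=0\quad\text{for } a+b<t \text{ and for } (a,b)\in A_t\setminus S.
\]
If $p_d$ is the $i$-th element of $A_t$, let $\cL_d=\{\Lambda_S: S\subseteq A_t,\ |S|=i\}$. We write $r(S)$ for the number of indices that occur in the pairs of $S$.
\end{Definition}

The members of $\cL_d$ have dimension $d$. We have $\cL_0=\{[x_n^2]\}$ and $\cL_N=\{\PP^N\}$. If $d\geq 1$, $\Lambda_S\in\cL_d$ and $e\in S$, then the hyperplane $q_e=0$ of $\Lambda_S$ belongs to $\cL_{d-1}$.

Suppose that $p_d=(a,b)$ is the $i$-th element of $A_t$. The first $i$ elements of $A_t$ involve exactly the indices $a,a+1,\dots,b$, and no $i$ elements of $A_t$ involve fewer indices. So for $\Lambda_S\in\cL_d$ and $k\leq\kappa_d$,
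\begin{equation}\label{eq:slack}
k=1\quad\text{or}\quad k<r(S).
\end{equation}

\begin{Remark}
Each $\Lambda_S$ is stable under upper triangular changes of variables, so it is the closure of a Borel orbit. In particular, $\Lambda_{A_{n+1}}$ is the closure of the minimal orbit of smooth quadrics. The weights of its equations multiply to $\prod_{i\leq j\leq n-i}(x_i+x_j)$. This is the product conjectured in \cite{CJ} for the class of that orbit; see \cite{CJW} for a proof.
\end{Remark}

The proof of Theorem \ref{T:flags} rests on two lemmas. The first constructs the degenerating flags.

\begin{Lemma}\label{L:family}
Fix $t$. There is a matrix $F(\eps)$, polynomial in $\eps$ and invertible for $\eps\neq0$, with the following property. Let $S\subseteq A_t$ be nonempty, and let $k$ satisfy \eqref{eq:slack}. Then the restriction of $\tau_k(Q,F(\eps))$ to $\Lambda_S$ is a power of $\eps$ times a polynomial $T(Q,\eps)$ such that:
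\begin{enumerate}
\item $T(Q,0)=c\prod_{e\in S}q_e^{m_e}$, where $c\neq0$, $m_e\in\{0,1,2\}$ and $\sum_e m_e=k$.
\item If $m_e=2$, then there is an integer $\alpha>0$ with
\[
T=T_2\,q_e^2+\eps^{\alpha}T_1\,q_e+\eps^{2\alpha+1}T_0 .
\]
Here the $T_i$ are polynomials that do not involve $q_e$. At $\eps=0$, both $T_2$ and $T_1$ are nonzero monomials in the $q_{e'}$ with $e'\in S\setminus\{e\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Attach the linear form $x_a$ to a pair $(a,a)\in A_t$. Attach the two forms $(x_a\pm x_b)/2$ to a pair $(a,b)\in A_t$ with $a<b$. Distinct pairs of $A_t$ share no index, so these forms are independent. Call them $y_1,\dots,y_s$, in any order, and extend them to a basis $y_1,\dots,y_n$. Let $\pi(l)\in A_t$ be the pair to which $y_l$ is attached. Then
\[
x_ax_b=\sum_{\pi(l)=(a,b)}\pm\, y_l^2\qquad\text{for }(a,b)\in A_t.
\]

Let $g_1,\dots,g_n$ be the rows of a Vandermonde matrix with distinct nodes, viewed as linear forms. For every $k$, all $k\times k$ minors in the first $k$ columns of this matrix are nonzero. Define $G(\eps)$ by $y_l\circ G(\eps)=\eps^lg_l$. Put $M=4n^2$ and
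\[
F(\eps)=\operatorname{diag}(\eps^{M},\eps^{2M},\dots,\eps^{nM})\,G(\eps).
\]
Let $R=\pi^{-1}(S)$, so that $|R|=r(S)$. For $Q\in\Lambda_S$ we have
\[
\eps^{-tM}\,Q\circ F(\eps)\equiv\sum_{l\in R}\pm\,\eps^{2l}q_{\pi(l)}\,g_l^2\pmod{\eps^M}.
\]
Write $w(I)=\sum_{l\in I}l$. The Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
\eps^{-ktM}\tau_k(Q,F(\eps))\equiv\sum_{I\subseteq R,\ |I|=k}c_I\,\eps^{2w(I)}\prod_{l\in I}q_{\pi(l)}\pmod{\eps^M}.
\end{equation}
Each $c_I$ is, up to sign, the square of a Vandermonde minor, so $c_I\neq 0$.

Let $I_0$ consist of the $k$ smallest elements of $R$. It is the unique index set in \eqref{eq:CB} of minimal weight. Dividing the left side of \eqref{eq:CB} by $\eps^{2w(I_0)}$ gives a polynomial $T$ that satisfies (1), with $m_e=|I_0\cap\pi^{-1}(e)|$.

Now suppose that $m_e=2$, and let $\pi^{-1}(e)=\{l,l'\}$ with $l<l'$. The monomial multiplying $q_e$ in $Q$ is a form of rank two, so $T$ has degree at most two in $q_e$. Since $k\geq2$, \eqref{eq:slack} shows that $R\neq I_0$. Let $m$ be the least element of $R\setminus I_0$. Then $m>l'$, and we put $\alpha=2(m-l')$. We examine the three coefficients in turn.

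The leading term in the coefficient of $q_e^2$ comes from $I_0$.

The coefficient of $q_e$ comes from the sets containing exactly one of $l,l'$. The unique such set of least weight is $(I_0\setminus\{l'\})\cup\{m\}$. Its term has order $\alpha$ in $T$.

A set $I$ containing neither $l$ nor $l'$, if there is one, satisfies
\[
w(I)-w(I_0)\geq m+(m+1)-l-l'>2(m-l').
\]
Its term therefore has order greater than $2\alpha$ in $T$.

Finally, the terms omitted in \eqref{eq:CB} have order at least $M-2w(I_0)$ in $T$, and
\[
M-2w(I_0)\geq 4n^2-n(n+1)>4n\geq2\alpha.
\]
This proves (2).
\end{proof}

\begin{Lemma}\label{L:split}
In the setting of Lemma \ref{L:family}, let $d=\dim\Lambda_S\geq 1$ and $e\in S$. Let $f_1,\dots,f_{d-1}$ be forms on $\Lambda_S$ defined over $K$. Let $Q_0$ be a simple $K$-rational zero of their restrictions to the hyperplane $q_e=0$, and assume that $q_{e'}(Q_0)\neq0$ for all $e'\in S\setminus\{e\}$. Then, for small $\eps\neq0$, the system
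\[
f_1=\cdots=f_{d-1}=\tau_k(\,\cdot\,,F(\eps))=0
\]
has $m_e$ distinct simple $K$-rational zeros in $\Lambda_S$ that tend to $Q_0$ as $\eps\to 0$.
\end{Lemma}

\begin{proof}
Work in an affine chart in which a coordinate that is nonzero at $Q_0$ is set equal to $1$. Near $Q_0$, the equations $f_j=0$ define a smooth curve. It has an analytic parametrization $Q(u)$ over $K$, with $u=q_e$ and $Q(0)=Q_0$. Simple zeros of $T(Q(u),\eps)$ in $u$ give simple zeros of the system.

If $m_e=1$, then $T(Q(u),0)$ has a simple zero at $u=0$, and this zero persists.

If $m_e=2$, substitute $u=\eps^\alpha v$. By Lemma \ref{L:family}(2),
\[
\eps^{-2\alpha}\,T(Q(\eps^\alpha v),\eps)=T_2v^2+T_1v+\eps T_0,
\]
where the $T_i$ are evaluated at $(Q(\eps^\alpha v),\eps)$. At $\eps=0$ the right side is $c_2v^2+c_1v$, with $c_1,c_2\in K^\times$. Its roots $0$ and $-c_1/c_2$ are simple and lie in $K$, so both persist.
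\end{proof}

\begin{proof}[Proof of Theorem \ref{T:flags}]
We prove the following statement by induction on $d$.

\begin{quote}
$(\mathrm H_d)$ There are flags $F_1,\dots,F_d$ over $K$ with this property. For every $\Lambda\in\cL_d$ and all $k_j\leq\kappa_j$, the equations $\tau_{k_j}(Q,F_j)=0$, $1\leq j\leq d$, have $k_1\cdots k_d$ simple $K$-rational zeros in $\Lambda$. Each of these zeros has rank at least $\max_{j\leq d}\kappa_j$.
\end{quote}

The property is preserved by small perturbations of the flags. The statement $(\mathrm H_0)$ is trivial. Assume $(\mathrm H_{d-1})$, let $p_d\in A_t$, and put $\rho=\min(n-1,2n-t)$.

We first make the known solutions sufficiently general. If $j\leq d$ and $p_j=(a,b)$, then $a+b\geq t$, so $b-a\leq 2n-t$. As $\rho\geq 1$, it follows that $\kappa_j\leq\rho$.

Every $\Lambda'\in\cL_{d-1}$ contains $\Lambda_{A_{t+1}}$. It therefore contains the form $\sum_{(a,b)\in A_{t'}}x_ax_b$ for $t'=\max(t+1,n+1)$. This form has rank $\min(n,2n-t)\geq\rho$. Let $Z'\subset\Lambda'$ be the set of forms that have rank less than $\rho$, or at which one of the coordinates of $\Lambda'$ vanishes. Then $Z'$ is a proper closed subset, so $\dim Z'<d-1$.

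Apply Lemma \ref{L:general} to the forms in $Z'$ of rank at least $\max_{j<d}\kappa_j$. After perturbing $F_1,\dots,F_{d-1}$, none of the solutions given by $(\mathrm H_{d-1})$ lies in $Z'$. We can arrange this at once for the finitely many $\Lambda'$ and $(k_j)$.

Now let $F_d=F(\eps)$ be the flag of Lemma \ref{L:family}. Fix $\Lambda_S\in\cL_d$ and $k_1,\dots,k_d$. The lemma applies with $k=k_d$, by \eqref{eq:slack}. For each $e\in S$, the hyperplane $q_e=0$ of $\Lambda_S$ belongs to $\cL_{d-1}$, so it contains $k_1\cdots k_{d-1}$ solutions of the first $d-1$ equations. No other coordinate indexed by $S$ vanishes at these solutions. In particular, different $e$ give different points.

By Lemma \ref{L:split}, each of these points gives rise to $m_e$ simple $K$-rational solutions of all $d$ equations. For small $\eps$ the new solutions are distinct and have rank at least $\rho$. Their number is
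\[
\sum_{e\in S}m_e\,k_1\cdots k_{d-1}=k_1\cdots k_d.
\]
The family $F(\eps)$ depends only on $t$, and there are finitely many choices of $S$ and $(k_j)$. So one value of $\eps$ works for all of them, which proves $(\mathrm H_d)$.

Since $\cL_N=\{\PP^N\}$, the theorem follows from $(\mathrm H_N)$, B\'ezout's theorem and Proposition \ref{P:bez}.
\end{proof}

\section{Geometric Consequences}\label{S:geom}

Let $C$ be a smooth quadric in $\PP(W)$, where $\dim W=k+1$. A quadric $Q$ is \emph{tangent} to $C$ if $\det(Q|_W+sC)$ has a multiple root in $s$. Equivalently, $Q$ does not meet $C$ transversally. The discriminant that expresses this condition has degree $k(k+1)$ in $Q$. For $k=1$, the condition is that $Q$ passes through one of the two points of $C$.

To prove Theorem \ref{T:steiner}, we deform each flag to a quadric. This is the strategy of \cite{RTV}, proposed for quadric surfaces in \cite{BFS}.

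\begin{proof}[Proof of Theorem \ref{T:steiner}]
Order the $k_j$ so that $k_j\leq\kappa_j$, and take the flags of Theorem \ref{T:flags}. For each choice of $1\leq i_j\leq k_j$, there are $\prod_j i_j$ simple, smooth, $K$-rational solutions $Q_0$ of the equations $\tau_{i_j}(Q,F_j)=0$.

The leading principal minors of a generic symmetric matrix are distinct irreducible polynomials. So for smooth $Q$, the vanishing of two of the $\tau_i(Q,F)$ is a condition of codimension two on $F$. By the dimension count of Lemma \ref{L:general}, we may assume that $\tau_i(Q_0,F_j)\neq0$ whenever $i\neq i_j$. In particular, $Q_0$ determines the sequence $(i_j)$.

Fix $j$ and drop it from the notation. Let $W$ be the span of the first $k+1$ columns of $F$, with corresponding coordinates $z_1,\dots,z_{k+1}$, and put
\[
C=\sum_{l=1}^{k+1}(-\eps^2)^{k+1-l}z_l^2.
\]
Expanding in principal minors gives
\[
\det(Q|_W+sC)=\sum_{h=0}^{k+1}(-\eps^2)^{\binom h2}\bigl(\tau_{k+1-h}+O(\eps^2)\bigr)s^h.
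\]

In an affine chart around $Q_0$, the $N$ functions $\tau_{i_j}(\,\cdot\,,F_j)$ are local coordinates. Set them equal to $\eps Y_j$. With $h_0=k+1-i$, substitute $s=\eps^{1-2h_0}u$ and multiply the determinant by $\eps^{h_0^2-1}$. The $h$-th term then carries the factor $\eps^{(h-h_0)^2-1}$. We obtain an analytic function
\[
f=\pm u^{h_0-1}\bigl(\tau_{i-1}u^2\pm Yu-\tau_{i+1}\bigr)+O(\eps),
\]
in which $\tau_{i\pm1}$ are evaluated at $Q_0$.

Since $\tau_i(Q_0)=0$, the Desnanot--Jacobi identity for a symmetric matrix gives $\tau_{i-1}\tau_{i+1}=-\sigma^2$. Here $\sigma$ is a minor of the Gram matrix, so $\sigma\in K^\times$. Thus at $\eps=0$ the quadratic factor has a double root exactly when $Y=\pm2\sigma$, and that root lies in $K^\times$. Both choices of sign give simple solutions $(Y,u)$ of $f=\partial f/\partial u=0$, because $\partial f/\partial Y$ and $\partial^2f/\partial u^2$ are nonzero there.

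At $\eps=0$ the equations for different $j$ involve different variables. So for small $\eps\neq0$, each $Q_0$ gives $2^N$ distinct smooth $K$-rational quadrics tangent to all the $C_j$. Altogether we obtain
\[
2^N\sum_{(i_j)}\prod_j i_j=\prod_j k_j(k_j+1)
\]
such quadrics.

These come from simple solutions of the equations $f_j=\partial f_j/\partial u_j=0$. They therefore persist when the $C_j$ are replaced by nearby general translates. For general translates there are only finitely many smooth tangent quadrics \cite{Kl}, so ours are isolated zeros of the $N$ discriminants. Their number is the product of the degrees, and hence there are no others.
\end{proof}

The map $Q\mapsto Q^{-1}$ takes smooth quadrics tangent to $\PP(L)$ to smooth quadrics tangent to $\PP(L^\perp)$. This gives the dual statement.

\begin{Corollary}
If the numbers $n-k_j$ satisfy \eqref{eq:hyp}, or the hypothesis of Theorem \ref{T:lines}, then the problem \eqref{eq:system} is fully real, with $\prod_j(n-k_j)$ smooth solutions.
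\end{Corollary}

Next we show that \eqref{eq:hyp} covers almost all problems whose flats have dimension less than $n/5$.

\begin{Corollary}\label{C:random}
Let $1\leq\ell\leq n/5$, and choose $k_1,\dots,k_N$ independently and uniformly from $\{1,\dots,\ell\}$. The resulting problem is fully real with probability at least $1-ne^{-n/20}$.
\end{Corollary}

\begin{proof}
We have $N-\binom{n-r}{2}\leq(r+1)n\leq2rn$ for $r\geq1$. So \eqref{eq:hyp} holds if each value $1,\dots,\ell$ occurs at least $2n$ times. The number of occurrences of a given value is binomial, with mean $N/\ell\geq5n/2$. By Chernoff's bound, it is less than $2n$ with probability at most $e^{-n/20}$.
\end{proof}

The gap between \eqref{eq:hyp} and \eqref{eq:bez} comes from one step of the proof. Lemma \ref{L:family} needs an unused linear form $y_m$ to split a double component, and none is available when $k=r(S)$. For lines, the form $Q|_{\langle e_1,e_2\rangle}$ of Section \ref{S:lines} plays this role. We conjecture that every problem in the B\'ezout range \eqref{eq:bez} is fully real. Beyond that range the equations acquire singular solutions in $\PP^N$, and a degeneration would also have to follow the Borel orbits in the boundary of the variety of complete quadrics.

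\begin{thebibliography}{99}

\bibitem{Ber} B.~Bertrand, \emph{Real Zeuthen numbers for two lines}, Int. Math. Res. Not. (2008), Art. ID rnn014.

\bibitem{BP} E.~Brugall\'e and N.~Puignau, \emph{Enumeration of real conics and maximal configurations}, J. Eur. Math. Soc. \textbf{15} (2013); arXiv:1102.1834.

\bibitem{BFS} T.~Brysiewicz, C.~Fevola and B.~Sturmfels, \emph{Tangent quadrics in real 3-space}, Le Matematiche \textbf{76} (2021); arXiv:2010.10879.

\bibitem{CJ} M.~B.~Can and M.~Joyce, \emph{Weak order on complete quadrics}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem{CJW} M.~B.~Can, M.~Joyce and B.~Wyser, \emph{Wonderful symmetric varieties and Schubert polynomials}, Ars Math. Contemp. \textbf{15} (2018).

\bibitem{DP} C.~De Concini and C.~Procesi, \emph{Complete symmetric varieties}, in: Invariant Theory, Lecture Notes in Math. 996, Springer, 1983.

\bibitem{F84} W.~Fulton, \emph{Introduction to Intersection Theory in Algebraic Geometry}, CBMS 54, Amer. Math. Soc., 1984.

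\bibitem{F98} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{Kl} S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974).

\bibitem{RTV} F.~Ronga, A.~Tognoli and T.~Vust, \emph{The number of conics tangent to five given conics: the real case}, Rev. Mat. Univ. Complut. Madrid \textbf{10} (1997).

\bibitem{Sch} H.~Schubert, \emph{Kalk\"ul der abz\"ahlenden Geometrie}, Teubner, 1879.

\bibitem{S99} F.~Sottile, \emph{The special Schubert calculus is real}, Electron. Res. Announc. Amer. Math. Soc. \textbf{5} (1999); arXiv:math/9904153.

\bibitem{S00} F.~Sottile, \emph{Some real and unreal enumerative geometry for flag manifolds}, Michigan Math. J. \textbf{48} (2000); arXiv:math/0002207.

\bibitem{ST} F.~Sottile and T.~Theobald, \emph{Real $k$-flats tangent to quadrics in $\R^n$}, Proc. Amer. Math. Soc. \textbf{133} (2005); arXiv:math/0206099.

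\bibitem{St} B.~Sturmfels, \emph{On the number of real roots of a sparse polynomial system}, Fields Inst. Commun. \textbf{3} (1994).

\bibitem{V} R.~Vakil, \emph{Schubert induction}, Ann. of Math. \textbf{164} (2006).

\end{thebibliography}

\end{document}
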